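\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{dummy}{Dummy}[section]
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{definition}[dummy]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cI{\mathcal I}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\rB{\mathrm B}
\newcommand\rH{\mathrm H}
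\newcommand\one{\mathbf 1}
\newcommand\mono\hookrightarrow
\newcommand\epi\twoheadrightarrow
\newcommand\id{\mathrm{id}}
\newcommand\br{\mathrm{br}}
\newcommand\rev{\mathrm{rev}}
\newcommand\sph{\mathrm{sph}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\Vect{\mathbf{Vec}}
\newcommand\sVec{\mathbf{sVec}}
\DeclareMathOperator\Rep{\mathbf{Rep}}
\DeclareMathOperator\FPdim{FPdim}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Aut{Aut}
\newcommand\define[1]{\emph{#1}}

\title{The obstruction to Galois-modular extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schopieray conjectured that every premodular fusion category has a modular extension with integral centralizer, or equivalently one in which it is Galois-closed. We determine exactly when this holds. Every premodular category, pseudounitary or not, has a modular extension in which it is closed under $\Gal(\bar\bQ/\bQ(\sqrt2))$. The only obstruction to removing the $\sqrt2$ is a canonical degree-two class in the mod-$2$ cohomology of a finite group. This class vanishes whenever the M\"uger centre is Tannakian, which proves the conjecture in that case. It does not always vanish: we construct a pseudounitary counterexample of dimension $2^{12}$. These results strengthen the Tannakian case, and correct the non-Tannakian case, of a theorem of Johnson-Freyd. We also show that every super-modular category has a minimal modular extension, with no pseudounitarity hypothesis.
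\end{abstract}
\maketitle

\section{Galois-modular extensions and $\sqrt2$}\label{sec:intro}

Much of what is known about modular fusion categories comes from the Galois symmetry of their $S$-matrices. To use this symmetry on a degenerate braided fusion category, one would like to place it inside a modular category so that the Galois action preserves it. This paper decides when that is possible. We work over $\bC$, and refer to \cite{DGNO,EGNO} for background.

The \define{monodromy} of objects $x,y$ of a braided fusion category $\cM$ is $\br_{y,x}\circ\br_{x,y}$. The \define{centralizer} $Z_2(\cB\mono\cM)$ of a fusion subcategory $\cB$ consists of the objects having trivial monodromy with all of $\cB$; we shorten it to $\cB'$ when $\cM$ is understood. The \define{centre} of $\cB$ is $Z_2(\cB):=Z_2(\cB\mono\cB)$. It is symmetric, so by Deligne's theorem \cite{Deligne} it has the form $\Rep(\Gamma,z)$, where $\Gamma$ is a finite group and the central element $z$, with $z^2=1$, records parity. It is \define{Tannakian} if $z=1$.

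A \define{nondegenerate extension} of $\cB$ is a fully faithful braided functor $\cB\mono\cM$ with $Z_2(\cM)=\Vect$. It is \define{minimal} if $\cB'=Z_2(\cB)$. A braided fusion category with a chosen spherical structure is \define{premodular}, and we write $d(x)$ and $\theta_x$ for its quantum dimensions and twists. A \define{modular extension} of a premodular $\cB$ is a nondegenerate extension together with a spherical structure on $\cM$ restricting to the given one on $\cB$. Minimal extensions need not exist \cite{GVR,JOY}, and Schopieray proposed a weaker requirement (see \cite{JF,Schopieray}):

\begin{definition}
A nondegenerate extension $\cB\mono\cM$ is \define{Galois} if $\cB'$ is integral, meaning that its objects have integer Frobenius--Perron dimensions. A \define{Galois-modular extension} is a modular extension which is Galois.
\end{definition}

The terminology refers to the action of $\Gal(\bar\bQ/\bQ)$ on the set $\Irr(\cM)$ of simple objects of a modular category, through the following result of Plavnik, Schopieray, Yu, and Zhang.

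\begin{theorem}[Lemma 4.1.1 and Theorem 4.1.6 of \cite{PSYZ}]\label{thm:PSYZ}
Let $\cB\mono\cM$ be a modular extension. Every element of $\Gal(\bar\bQ/\bQ)$ which fixes $d(x)$ for all $x\in\cB'$ preserves $\Irr(\cB)$. The whole group preserves $\Irr(\cB)$ if and only if $\cB'$ is integral.
\end{theorem}

Schopieray's conjecture is that every premodular category has a Galois-modular extension. The closest earlier work is by Johnson-Freyd \cite{JF}, whose Main Theorem states that every braided fusion category has a Galois nondegenerate extension, which can be taken pseudounitary, and so modular, if the category is pseudounitary. That paper leaves modularity open for other spherical structures. Schopieray \cite{Schopieray} has since described how the induced Galois action on a pseudounitary category depends on the extension.

We remove the pseudounitarity hypothesis. We also find that the Main Theorem of \cite{JF}, which is correct for Tannakian centre, is false in general, and so is the conjecture. Remark~\ref{remark:gap} locates the faulty step. The sharp statement is the following.

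\begin{mainthm}
Let $\cB$ be a premodular fusion category. Let $Z_2(\cB)_+\cong\Rep(\Gamma_+,z)$ be the subcategory of its centre spanned by the simple objects of positive quantum dimension.
\begin{enumerate}
\item There is a modular extension $\cB\mono\cM$ such that every simple object of $\cB'$ has Frobenius--Perron dimension in $\bZ\cup\sqrt2\,\bZ$. In particular, $\Irr(\cB)$ is closed under $\Gal(\bar\bQ/\bQ(\sqrt2))$.
\item There is a canonical class $\mu_+(\cB)\in\rH^2(\rB\Gamma_+;\bZ/2\bZ)$ which vanishes if and only if $\cB$ has a Galois-modular extension. It vanishes if $Z_2(\cB)_+$ is Tannakian, in particular if $Z_2(\cB)$ is Tannakian, and it vanishes if $4\nmid|\Gamma_+|$.
\item There is a pseudounitary $\cB$ of dimension $2^{12}$ with no Galois nondegenerate extension, modular or otherwise.
\end{enumerate}
For a braided fusion category with no chosen spherical structure, the first sentence of {\rm(1)} and all of {\rm(2)} hold with nondegenerate extensions in place of modular ones, with $Z_2(\cB)\cong\Rep(\Gamma,z)$ in place of $Z_2(\cB)_+$, and with a class $\mu(\cB)\in\rH^2(\rB\Gamma;\bZ/2\bZ)$ in place of $\mu_+(\cB)$.
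\end{mainthm}

Thus statements that rely on the existence theorem of \cite{JF} for non-Tannakian centre, such as the existence of induced Galois actions in \cite{Schopieray}, need the additional hypothesis $\mu(\cB)=0$.

Section~\ref{sec:proof} proves (1), and proves Schopieray's conjecture for Tannakian centre. Section~\ref{sec:super} constructs the obstruction and proves (2). Section~\ref{sec:counter} proves (3) by a direct argument which uses none of the earlier propositions.

\section{The main construction}\label{sec:proof}

In this section we build the extension in part (1) of the Main Theorem. We begin with five standard facts that will be used throughout. A \define{sign grading} of a fusion category is a possibly trivial grading by $\{\pm1\}$, regarded as a function on simple objects.

\begin{enumerate}
\item[(F1)] For fusion subcategories $\cA,\cB$ of a braided fusion category $\cM$, one has $\cA''=\cA\vee Z_2(\cM)$ and
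\begin{align*}
\FPdim(\cA)\FPdim(\cA')&=\FPdim(\cM)\FPdim(\cA\cap Z_2(\cM)),\\
\FPdim(\cA)\FPdim(\cB)&=\FPdim(\cA\vee\cB)\FPdim(\cA\cap\cB).
\end{align*}
If $v$ and $x$ are simple and $v$ centralizes $x\otimes x^*$, then the monodromy of $v$ with $x$ is a scalar \cite[\S3]{DGNO}.

\item[(F2)] A fusion category is \define{weakly integral} if its Frobenius--Perron dimension is an integer. It is then pseudounitary, $\FPdim(x)^2\in\bZ$ for all simple $x$, and the square class of this integer defines a grading \cite[\S8]{ENO}, \cite[Theorem 3.10]{GN}. Hence, with $v_2$ the $2$-adic valuation,
$$\epsilon(x):=(-1)^{v_2(\FPdim(x)^2)}$$
is a sign grading. Any spherical structure has $d(x)=\delta(x)\FPdim(x)$ for a sign grading $\delta$.

\item[(F3)] In a modular category, monodromy identifies the group of invertible objects with the character group of the universal grading group \cite[Theorem 6.3]{GN}. So each sign grading is the monodromy with a unique invertible object $u$, and $u\otimes u\cong\one$.

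\item[(F4)] If $\Rep(H)$ is a Tannakian subcategory of a braided fusion category $\cD$, then $\cD\cong(\cD_H)^H$, where the deequivariantization $\cD_H$ is $H$-crossed braided with neutral component $(\Rep(H)')_H$. The category $\cD$ is nondegenerate exactly when this component is nondegenerate and the grading is faithful. If $\Rep(H)$ is central, then $\cD_H$ is braided with centre $Z_2(\cD)_H$ \cite[\S4]{DGNO}. A simple object of $\cD$ decomposes in $\cD_H$ into simple objects from a single $H$-orbit, so its Frobenius--Perron dimension is an integer multiple of theirs.

\item[(F5)] If $A$ is a connected \'etale algebra in a nondegenerate $\cM$, then the category $\cM_A^0$ of local modules is nondegenerate of Frobenius--Perron dimension $\FPdim(\cM)/\FPdim(A)^2$, and $x\mapsto x\otimes A$ is a braided functor from the centralizer of $A$ to $\cM^0_A$ \cite[\S3]{DMNO}. If $\cM$ is modular, $\theta_A=\id$ and $d(A)\neq0$, then $\cM_A^0$ is modular and this functor preserves spherical structures \cite{KO}.
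\end{enumerate}

It is not known whether every nondegenerate braided fusion category is spherical. We avoid this question by using the \define{sphericalization} $\cF^\sph$ of a fusion category $\cF$ \cite[Remark 3.1 and Proposition 5.14]{ENO}. Its simple objects are the pairs $(x,j)$ where $x\in\cF$ is simple and $j:x\to x^{**}$ is one of the two isomorphisms whose left and right traces agree. It is a spherical fusion category with a forgetful tensor functor to $\cF$. The two lifts of $x$ are exchanged by the invertible object $\beta:=(\one,-1)$. A spherical structure $j$ on a fusion subcategory $\cC\subset\cF$ gives an embedding $\cC\mono\cF^\sph$, $x\mapsto(x,j_x)$, which preserves spherical structures. A braiding on $\cF$ lifts to $\cF^\sph$, and two objects of $\cF^\sph$ centralize each other exactly when their images in $\cF$ do. In particular, if $\cF$ is nondegenerate then
$$Z_2(\cF^\sph)=\langle\beta\rangle\cong\Rep(\bZ/2\bZ),\qquad d(\beta)=\theta_\beta=-1.$$

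Extending a spherical structure across a graded extension is obstructed in general \cite{CJNPRSY}. The next proposition shows that a central object of twist $-1$ removes the obstruction in the one case we need.

\begin{proposition}\label{prop:indextwo}
Let $\cC$ be a premodular category whose centre has exactly one nontrivial simple object $b$, and suppose $\theta_b=-1$. Then the spherical structure of $\cC$ extends to every minimal nondegenerate extension $\cC\mono\cM$.
\end{proposition}

\begin{proof}
Since $\cC=\langle b\rangle'$, monodromy with $b$ gives a faithful $\bZ/2\bZ$-grading $\cM=\cC\oplus\cM_1$. Embed $\cC$ in $\cM^\sph$ by its spherical structure, so that $\cM^\sph=\cC\oplus\beta\cC\oplus\cM_1^\sph$. Say that simple objects $x,w\in\cM^\sph$ lie in the same \define{coset} if $w$ is a summand of $y\otimes x$ for some $y\in\cC$. Tensoring with $\beta$ permutes the cosets. So does duality, because $\cM^\sph$ is braided. Fix a coset $O$ in $\cM_1^\sph$. For $x,w\in\cM_1^\sph$ we have $w\otimes x^*\in\cC\oplus\beta\cC$. So the cosets are $\Irr(\cC)$, $\beta\Irr(\cC)$, $O$ and $\beta O$, where the last two might a priori coincide.

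Attach to each coset $P$ the Gauss sum $\tau(P):=\sum_{w\in P}d(w)^2\theta_w$. Then
\begin{equation}\label{eq:gauss}
\tau(P^*)=\tau(P),\qquad\tau(\beta P)=-\tau(P),\qquad\tau(\Irr(\cC))=0,
\end{equation}
the last because $\theta_{b\otimes y}=-\theta_y$ for $y\in\cC$. We will show that $\tau(O)\neq0$.

Fix a simple $x\in\cM^\sph$, with coset $P_x$. For any object $w$, let $p_w$ be the projection of $w\otimes x^*$ onto its largest summand lying in $\cC$. It is natural in $w$, and $p_{y\otimes w}=\id_y\otimes p_w$ for $y\in\cC$. Its partial trace over $x^*$ is an endomorphism of $w$ with the same two properties. On simple $w$, this partial trace is therefore a scalar depending only on the coset of $w$. It is zero outside $P_x$; call its value on $P_x$ $\lambda_x$. Taking the full trace of $p_w$, and writing $N$ for fusion multiplicities, we get
$$\sum_{y\in\Irr(\cC)}d(y)N_{y,x}^w=\begin{cases}\lambda_x\,d(w),&w\in P_x,\\0,&w\notin P_x.\end{cases}$$
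The trace of the monodromy of $y$ with $x$ is $S_{y,x}=\theta_y^{-1}\theta_x^{-1}\sum_wN_{y,x}^w\theta_wd(w)$. Hence
$$\sum_{y\in\Irr(\cC)}d(y)\theta_yS_{y,x}=\theta_x^{-1}\lambda_x\,\tau(P_x).$$
Multiply by $d(x)$ and sum over $x\in\Irr(\cM^\sph)$. In any premodular category, $\sum_xd(x)S_{y,x}=0$ for simple noncentral $y$ \cite[Lemma 2.13]{Mueger}. The only simple object of $\cC$ which is central in $\cM^\sph$ is $\one$. So the left-hand side sums to $\dim(\cM^\sph)\neq0$. Some coset thus has nonzero Gauss sum, and \eqref{eq:gauss} gives $\tau(O)\neq0$.

By \eqref{eq:gauss} again, $O\neq\beta O$ and $O^*=O$. If $x,w\in O$ and $w\otimes x^*$ had a summand in $\beta\cC$, then $w$ would lie in $\beta O$. So $w\otimes x^*\in\cC$. It follows that $\cC$ and $O$ span a fusion subcategory of $\cM^\sph$. It contains exactly one lift of each simple object of $\cM$, so the forgetful functor identifies it with $\cM$. This equips $\cM$ with the required spherical structure.
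\end{proof}

\begin{remark}
A premodular category is \define{super-modular} if its centre is $\sVec$ and the odd simple object has twist $-1$. Johnson-Freyd and Reutter \cite{JFR} proved that every braided fusion category with centre $\sVec$ has a minimal nondegenerate extension, and deduced that pseudounitary super-modular categories have minimal modular extensions. By Proposition~\ref{prop:indextwo}, all super-modular categories do.
\end{remark}

For our purposes the important case is the other one, in which $b$ generates $\Rep(\bZ/2\bZ)$.

\begin{proposition}\label{prop:sph}
If $\cN$ is a nondegenerate braided fusion category, then $\cN^\sph$ has a minimal modular extension.
\end{proposition}

\begin{proof}
A braided fusion category with centre $\Rep(G)$ has a minimal nondegenerate extension when $\rH^4(\rB G;\bC^\times)=0$; see \cite[Theorem 7.12]{ENO2} and \cite[Corollary 1.4]{JOY}. This applies to $\cN^\sph$, with $G=\bZ/2\bZ$. Since $\theta_\beta=-1$, Proposition~\ref{prop:indextwo} makes the extension modular.
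\end{proof}

We now combine this with the construction from Remark 2.5 and \S3 of \cite{JF}. The nondegenerate half of the next proposition is due to Johnson-Freyd. We repeat the argument to show that it is unaffected by the error described in Remark~\ref{remark:gap}.

\begin{proposition}\label{prop:cover}
Every braided fusion category $\cB$ has a nondegenerate extension containing a symmetric subcategory $\cS\supset Z_2(\cB)$ such that $(\cB\vee\cS)'=\cS$, and such that $\cS$ is Tannakian if $Z_2(\cB)$ is. If $\cB$ is premodular, then it has a modular extension with these properties.
\end{proposition}

\begin{proof}
A cohomology class of degree at least $2$ on a finite group, with coefficients in a finite module, vanishes after inflation along some surjection of finite groups. Indeed, it vanishes on a free profinite group covering the given group, since free profinite groups have cohomological dimension at most $1$, and so it vanishes on a finite quotient \cite[Chapter I]{Serre}. The same holds for coefficients $\bC^\times$, since every class then comes from a finite group of roots of unity.

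Let $\Rep(G)$ be the maximal Tannakian subcategory of $Z_2(\cB)$ and set $\cC:=\cB_G$. Its centre is $\Vect$ or $\sVec$, so it has a minimal nondegenerate extension $\iota:\cC\mono\cA$ \cite{JFR}. For each $g\in G$, the extensions $\iota$ and $\iota\circ g$ are equivalent. This is clear if $\cC=\cA$. Otherwise it is Proposition 3.3 of \cite{JF}, which holds because the sixteen minimal nondegenerate extensions of $\cC$ have distinct Witt classes.

Consider the $2$-group of triples $(g,\Phi,\alpha)$, where $g\in G$, $\Phi$ is a braided autoequivalence of $\cA$, and $\alpha:\Phi\circ\iota\cong\iota\circ g$ is a monoidal isomorphism. It surjects onto $G$, and its homotopy groups are finite by Ocneanu rigidity \cite{ENO}. Killing its Postnikov class, we find a finite group $\tilde G\epi G$ whose action on $\cC$ extends to $\cA$. Enlarging $\tilde G$, we also kill the class in $\rH^4(\rB\tilde G;\bC^\times)$ which obstructs a faithfully graded $\tilde G$-crossed braided extension of $\cA$ \cite[Theorem 7.12]{ENO2}. Let $\cN$ be the equivariantization of such an extension. It is nondegenerate of Frobenius--Perron dimension $|\tilde G|^2\FPdim(\cA)$, and
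$$\cB\cong\cC^G\subset\cC^{\tilde G}\subset\cA^{\tilde G}\subset\cN.$$
Set $\cS:=Z_2(\cC)^{\tilde G}$, which is Tannakian if $Z_2(\cC)=\Vect$. It centralizes $\cC^{\tilde G}$, and $\cB\cap\cS=Z_2(\cB)$. The dimension formulas in (F1) now give $\cB\vee\cS=\cC^{\tilde G}$ and $(\cC^{\tilde G})'=\cS$. This proves the first statement.

If $\cB$ is premodular, use its spherical structure to embed it in $\cN^\sph$, and take a minimal modular extension $\cN^\sph\mono\cM$ from Proposition~\ref{prop:sph}. The preimage $\cS^\sph$ of $\cS$ is symmetric and contains $\beta$ and $Z_2(\cB)$. It has a braided functor to $\cS$, so it is Tannakian if $\cS$ is. An object of $\cM$ centralizing $\beta$ lies in $\cN^\sph$. The centralizer of $\cB\vee\cS^\sph$ in $\cM$ is therefore the preimage of $Z_2(\cB\vee\cS\mono\cN)=\cS$, which is $\cS^\sph$.
\end{proof}

\begin{proposition}\label{prop:dimensions}
For an extension as in Proposition~\ref{prop:cover}, every simple object of $\cD:=\cB'$ has Frobenius--Perron dimension in $\bZ\cup\sqrt2\,\bZ$. If $Z_2(\cB)$ is Tannakian, then $\cD$ is integral.
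\end{proposition}

\begin{proof}
Let $\Rep(H)$ be the maximal Tannakian subcategory of $\cS$. Either it equals $\cS$, or it has index $2$ and does not contain $Z_2(\cB)$. In both cases $\cB\vee\Rep(H)=\cB\vee\cS$, so the centralizer of $\Rep(H)$ in $\cD$ is $\cS$. By (F4), the neutral component of $\cD_H$ is $\cS_H$. This is $\Vect$ if $Z_2(\cB)$ is Tannakian and $\sVec$ otherwise. For simple $x\in\cD_H$, the object $x\otimes x^*$ lies in the neutral component and contains each invertible object at most once. So $\FPdim(x)=1$ in the first case, and $\FPdim(x)\in\{1,\sqrt2\}$ in the second. The claim follows from the last sentence of (F4).
\end{proof}

By (F2), the quantum dimensions in $\cD$ lie in $\bQ(\sqrt2)$. With Theorem~\ref{thm:PSYZ}, this proves part (1) of the Main Theorem. It also proves Schopieray's conjecture for all premodular categories with Tannakian centre.

\section{The non-Tannakian case}\label{sec:super}

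In this section we decide when the objects of dimension in $\sqrt2\,\bZ$ can be eliminated. Fix a braided Ising category $\cI$ with its positive spherical structure \cite[Appendix B]{DGNO}. It is nondegenerate, with simple objects $\one,\psi,\sigma$ of dimensions $1,1,\sqrt2$. One has $\sigma\otimes\sigma\cong\one\oplus\psi$ and $\br_{\psi,\psi}=-1$, and the monodromy of $\psi$ with $\sigma$ is $-1$.

\begin{remark}\label{remark:gap}
The proof of Proposition 3.5 of \cite{JF} asserts that a braided fusion category $\cN$ with centre $\sVec=\langle f\rangle$, of dimension $2|K|^2$ and containing $\Rep(K)$, is integral. This fails for $\cN=\sVec\boxtimes\cI$ and $\Rep(K)=\langle f\boxtimes\psi\rangle$. The argument given there correctly shows that $f$ fixes no simple object of $\cN$. Integrality would require the same of $\cN_K$, but $\cN_K$ is only crossed braided, and the argument does not apply to it.
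\end{remark}

Let $\cD$ be any weakly integral braided fusion category, with centre $\cE$. For a sign grading $\delta$ of $\cD$, let $\cU_\delta\subset\cD$ be the full subcategory of objects whose monodromy with every simple $x\in\cD$ is the scalar $\delta(x)$. The grading $\epsilon$ of (F2) is trivial on $\cE$, since symmetric categories are integral. We write $\cU(\cD):=\cU_\epsilon$.

\begin{proposition}\label{prop:U}
If $\delta$ is trivial on $\cE$, then $\cU_\delta$ is nonzero and its objects have integer Frobenius--Perron dimensions. The subcategory $\cU(\cD)$ centralizes itself. For any spherical structure on $\cD$, it contains a simple object of positive quantum dimension.
\end{proposition}

\begin{proof}
If $\delta$ is trivial then $\cU_\delta=\cE$. Otherwise let $\cD_0$ be its neutral component, and let $\cA:=Z_2(\cD_0\mono\cD)$. By (F1), $\FPdim(\cA)=2\FPdim(\cE)$, and a simple $v\in\cA$ has scalar monodromy with each simple object of $\cD$. These scalars are multiplicative and are trivial on $\cD_0$, so they are given by $1$ or by $\delta$. Thus $\cA=\cE\oplus\cU_\delta$ is a faithful $\bZ/2\bZ$-grading.

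Deequivariantize $\cA$ by the maximal Tannakian subcategory $\Rep(H)$ of $\cE$. The result $\cA_H$ is braided and $\bZ/2\bZ$-graded, and its neutral component is either $\Vect$ or a central copy of $\sVec=\langle f\rangle$. In the latter case, the positive spherical structure has $\theta_{f\otimes x}=-\theta_x$, so $f\otimes x\not\cong x$ for simple $x$. In either case $x\otimes x^*\cong\one$ for all simple $x\in\cA_H$. Hence $\cA$ is integral by (F4).

Taking $\delta=\epsilon$, we see that $\epsilon$ is trivial on $\cU(\cD)$. This says that $\cU(\cD)$ centralizes itself.

Finally, let $\delta$ be the sign of the quantum dimension, and let $v\in\cU(\cD)$ be simple. If $\delta(e)=-1$ for some simple $e\in\cE$, then either $v$ or a summand of $e\otimes v$ has positive dimension. If not, the first claim provides a simple $w\in\cU_\delta$. Computing the monodromy of $v$ with $w$ in two ways gives $\delta(v)=\epsilon(w)=1$.
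\end{proof}

Let $\sgn$ be the sign representation of $\bZ/2\bZ$. By Proposition~\ref{prop:U},
$$\hat\cE:=(\cE\boxtimes\one)\oplus(\cU(\cD)\boxtimes\sgn)\subset\cD\boxtimes\Rep(\bZ/2\bZ)$$
is a symmetric fusion category, faithfully $\bZ/2\bZ$-graded with neutral component $\cE$. Writing $\cE\cong\Rep(\Gamma,z)$ and $\hat\cE\cong\Rep(\hat\Gamma,\hat z)$, we obtain a central extension
\begin{equation}\label{eq:extension}
1\to\bZ/2\bZ\to\hat\Gamma\to\Gamma\to1,\qquad\hat z\mapsto z.
\end{equation}
Suppose that $\cD$ is spherical, and give $\Rep(\bZ/2\bZ)$ its positive spherical structure. The simple objects of positive dimension span fusion subcategories $\cE_+\subset\hat\cE_+$. This inclusion still has index $2$, by the last claim of Proposition~\ref{prop:U}. So it gives a central extension $\hat\Gamma_+\epi\Gamma_+$ by $\bZ/2\bZ$. These groups are determined up to inner automorphisms, which act trivially on cohomology.

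\begin{definition}\label{defn:mu}
Let $\cB\mono\cM$ be a nondegenerate extension whose centralizer $\cD$ is weakly integral, and note that $Z_2(\cD)=Z_2(\cB)$. We define $\mu(\cB)\in\rH^2(\rB\Gamma;\bZ/2\bZ)$ to be the class of \eqref{eq:extension}. If $\cB\mono\cM$ is a modular extension, we define $\mu_+(\cB)\in\rH^2(\rB\Gamma_+;\bZ/2\bZ)$ to be the class of $\hat\Gamma_+\epi\Gamma_+$.
\end{definition}

Such extensions exist by Section~\ref{sec:proof}. To compare two of them we use a condensation due to Lan, Kong, and Wen \cite{LKW}, which is applied to nonminimal extensions in \cite{Schopieray}.

\begin{proposition}\label{prop:independent}
The classes $\mu(\cB)$ and $\mu_+(\cB)$ do not depend on the choice of extension.
\end{proposition}

\begin{proof}
Let $\cM_1,\cM_2$ be two choices, with centralizers $\cD_1,\cD_2$. The tensor product $\cB\boxtimes\cB^\rev\to\cB$ is a central functor. By \cite[Lemma 3.5]{DMNO}, it is the free module functor of a connected \'etale algebra $A=\bigoplus_{x\in\Irr(\cB)}x\boxtimes x^*$. Set
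$$\cN:=(\cM_1\boxtimes\cM_2^\rev)_A^0.$$
By (F5), $\cN$ is nondegenerate and $\FPdim(\cN)=\FPdim(\cD_1)\FPdim(\cD_2)$ is an integer. The free module functor is a braided functor $\cD_1\boxtimes\cD_2^\rev\to\cN$. It is fully faithful on $\cD_1$, because $\Hom(x\boxtimes\one,(y\boxtimes\one)\otimes A)=\Hom(x,y)$, and likewise on $\cD_2^\rev$. By (F1), $\cD_1$ and $\cD_2^\rev$ are each other's centralizers in $\cN$. By the choice of $A$, the two resulting embeddings of $\cE=Z_2(\cB)$ are monoidally isomorphic. If both extensions are modular, then $\theta_A=\id$ and $d(A)=\dim(\cB)\neq0$, so $\cN$ is a modular extension of both $\cD_1$ and $\cD_2^\rev$.

By (F2) and (F3), the grading $\epsilon$ of $\cN$ is the monodromy with an invertible object $u$ satisfying $u\otimes u\cong\one$. It is the only simple object of $\cU(\cN)$, so in the modular case $d(u)=1$ by Proposition~\ref{prop:U}. Put $\cU_1:=\cU(\cD_1)$ and $\cU_2:=\cU(\cD_2^\rev)$. Reversing the braiding of $\cD_2$ changes neither this subcategory nor the symmetric category $\hat\cE_2$ built from it. If $v\in\cU_1$, then $u\otimes v$ centralizes $\cD_1$, so it lies in $\cD_2^\rev$, and its monodromy with $\cD_2^\rev$ is $\epsilon$. The same holds with the indices exchanged. Hence
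$$\cU_2=u\otimes\cU_1.$$

The object $u$ centralizes every simple object of integer dimension. So $\hat\cE_1$ and $u\boxtimes\one$ generate a symmetric subcategory $\Rep(P,z_P)$ of $\cN\boxtimes\Rep(\bZ/2\bZ)$, and this subcategory contains $\hat\cE_2$. The group $K:=\ker(P\epi\Gamma)$ acts on $\cU_i\boxtimes\sgn$ by a $P$-invariant character $\chi_i:K\to\{\pm1\}$, and $\hat\Gamma_i=P/\ker\chi_i$. The class of $\hat\Gamma_i$ is therefore the image of $\chi_i$ under the second map in the inflation-restriction sequence
$$\Hom(P,\{\pm1\})\to\Hom(K,\{\pm1\})^P\to\rH^2(\rB\Gamma;\bZ/2\bZ).$$
Now $u$ is a character $P\to\{\pm1\}$ and $\chi_2=\chi_1\cdot u|_K$. So the two classes agree. In the modular case, since $d(u)=1$, the same argument applies to the subcategories spanned by simple objects of positive dimension.
\end{proof}

\begin{proposition}\label{prop:complete}
A braided fusion category $\cB$ has a Galois nondegenerate extension if and only if $\mu(\cB)=0$. A premodular category $\cB$ has a Galois-modular extension if and only if $\mu_+(\cB)=0$.
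\end{proposition}

\begin{proof}
The extension \eqref{eq:extension} splits exactly when some character $\hat\Gamma\to\{\pm1\}$ is nontrivial on its kernel. Thus $\mu(\cB)=0$ exactly when $\cU(\cD)$ contains an object $u$ with $u\otimes u\cong\one$. Likewise $\mu_+(\cB)=0$ exactly when there is such a $u$ with $d(u)=1$. If $\cD$ is integral we can take $u=\one$. This proves necessity.

For sufficiency, take $\cB\mono\cM$ from Proposition~\ref{prop:cover}, so that the simple objects of $\cD=\cB'$ have dimensions in $\bZ\cup\sqrt2\,\bZ$. By Proposition~\ref{prop:independent}, this $\cD$ contains an object $u$ as above. It centralizes itself, so $\br_{u,u}=\pm1$. Replacing $(\cM,\cD,u)$ by $(\cM\boxtimes\cI,\cD\boxtimes\cI,u\boxtimes\psi)$ preserves all these properties and changes the sign of $\br_{u,u}$. We may therefore assume $\br_{u,u}=-1$.

Then $w:=u\boxtimes\psi$ generates a copy of $\Rep(\bZ/2\bZ)$ in $\cD\boxtimes\cI$, and $A:=\one\oplus w$ is a connected \'etale algebra. The category
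$$\cM^\natural:=(\cM\boxtimes\cI)_A^0$$
is nondegenerate, with $\FPdim(\cM^\natural)=\FPdim(\cM)$. Since $\cB\boxtimes\one$ centralizes $w$ and does not contain it, the free module functor embeds $\cB$ in $\cM^\natural$. In the modular case $d(w)=1$, hence $\theta_w=1$, and so this is a modular extension by (F5).

Let $\cD_0\subset\cD\boxtimes\cI$ be the neutral component of $\epsilon$. It is integral, it has index $2$, and it contains and centralizes $w$. Thus $(\cD_0)_A$ is a fusion subcategory of $\cM^\natural$ which centralizes $\cB$ and has Frobenius--Perron dimension $\FPdim(\cD)$. By (F1), it is the whole centralizer of $\cB$. The Frobenius--Perron dimension of an $A$-module is half that of its underlying object. So the dimensions in $(\cD_0)_A$ are rational algebraic integers, and $\cB\mono\cM^\natural$ is Galois.
\end{proof}

\begin{proposition}\label{prop:vanishing}
The class $\mu(\cB)$ vanishes if $Z_2(\cB)$ is Tannakian or if $4\nmid|\Gamma|$. The class $\mu_+(\cB)$ vanishes if $Z_2(\cB)_+$ is Tannakian or if $4\nmid|\Gamma_+|$.
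\end{proposition}

\begin{proof}
If $\cE=Z_2(\cB)$ is Tannakian, both classes vanish by Propositions~\ref{prop:dimensions} and~\ref{prop:complete}.

Suppose that $\cE_+$ is Tannakian and $\cE_+\neq\cE$. Let $\cD$ be as in Definition~\ref{defn:mu}, and let $\cD_+$ be spanned by its simple objects of positive dimension. Then $\cD=\cD_+\vee\cE$. So $Z_2(\cD_+)=\cE_+$ and $\cU(\cD_+)=\cU(\cD)\cap\cD_+$. Since $\cD_+$ is the centralizer of $\cD_+^\rev$ in the Drinfel'd centre of $\cD_+$, we get $\mu_+(\cB)=\mu(\cD_+^\rev)$. This vanishes by the first case.

Finally, if $z\neq1$ and $4\nmid|\Gamma|$, then $\langle z\rangle$ is a Sylow $2$-subgroup of $\Gamma$. The involution $\hat z$ splits \eqref{eq:extension} over it, and restriction to a Sylow $2$-subgroup is injective on mod-$2$ cohomology. The same argument applies to $\Gamma_+$.
\end{proof}

This completes part (2) of the Main Theorem and its nondegenerate version.

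\begin{remark}
We expect $\mu(\cB)$ to be the inflation of the obstruction $O_2$ to minimal extension discussed in \cite{GVR,JF}. In the physics literature this is the Majorana-chain layer of a fermionic anomaly \cite{BB}. We neither prove nor use this identification. It did, together with the Majorana-type phases with abelian symmetry found in \cite{ZWWG}, suggest where to look for a counterexample.
\end{remark}

\section{A counterexample}\label{sec:counter}

In this section we prove part (3) of the Main Theorem. Only (F1)--(F4) are needed. The test we apply is the following; its object $u$ is a Galois conjugate of $\one$, of the kind studied in \cite{PSYZ,Schopieray}.

\begin{proposition}\label{prop:test}
If a weakly integral braided fusion category $\cB$ has a Galois nondegenerate extension, then there is an object $u\in\cB$ with $u\otimes u\cong\one$ whose monodromy with every simple $x\in\cB$ is $\epsilon(x)$.
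\end{proposition}

\begin{proof}
The extension $\cM$ is weakly integral by (F1). By (F2) and (F3), its grading $\epsilon$ is the monodromy with some $u\in\cM$ satisfying $u\otimes u\cong\one$. Since $\cB'$ is integral, $u$ centralizes it. So $u\in\cB''=\cB$.
\end{proof}

In the product of $\cI$ with a pointed category, $\epsilon$ is the monodromy with $\psi$. We will let a group act on such a product so that $\psi$ does not survive equivariantization.

Let $V$ be the $\bF_2$-vector space with basis $e_0,e_1,e_2,m_0,m_1,m_2,f$ and quadratic form
$$q\Bigl(\sum_i\xi_ie_i+\sum_i\eta_im_i+tf\Bigr):=\xi_0\eta_0+\xi_1\eta_1+\xi_2\eta_2+t^2.$$
The associated bilinear form $(-,-)$ has radical $\{0,f\}$. Set
$$n:=e_0+f,\qquad Q:=\operatorname{span}(e_1,e_2,m_1,m_2,f),\qquad W:=n^\perp=\operatorname{span}(n)\oplus Q.$$
Then $q(n)=1$, and $V$ is the orthogonal sum of $\operatorname{span}(n,m_0)$ and $Q$.

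Recall that pointed braided fusion categories correspond to finite abelian groups with quadratic forms, and that isomorphism classes of braided functors between them correspond to form-preserving homomorphisms \cite[\S8.4]{EGNO}. Let $\cQ$ correspond to $(Q,(-1)^q)$, and set
$$\cC:=\cI\boxtimes\cQ.$$
Label its simple objects by elements of $V$: for $p\in Q$, put
$$x_p:=\one\boxtimes p,\qquad x_{n+p}:=\psi\boxtimes p,\qquad x_{m_0+p}=x_{m_0+n+p}:=\sigma\boxtimes p.$$
The invertible objects span the pointed category of $(W,(-1)^q)$, and each noninvertible simple object has two labels. For $a\in W$ and $v\in V$ we have $x_a\otimes x_v\cong x_{a+v}$, and the monodromy of $x_a$ with $x_v$ is $(-1)^{(a,v)}$. Also $\epsilon(x_v)=(-1)^{(n,v)}$. The centre of $\cC$ is $\langle x_f\rangle\cong\sVec$.

\begin{proposition}\label{prop:autos}
For each isometry $\gamma$ of $(V,q)$ fixing $n$, there is a braided autoequivalence $\Phi_\gamma$ of $\cC$, unique up to isomorphism, such that $\Phi_\gamma(x_v)\cong x_{\gamma v}$ for all $v\in V$.
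\end{proposition}

\begin{proof}
Since $\gamma$ preserves $W$, the vector $\gamma m_0$ is $m_0+p$ or $m_0+n+p$ for some $p\in Q$. As $q(m_0)=q(m_0+n)=0$, we have $q(p)=0$. The subcategory of $\cQ$ generated by $p$ thus has trivial associator and braiding. Using the $\bZ/2\bZ$-grading of $\cI$, we get a braided functor $\cI\to\cC$ with $\psi\mapsto\psi\boxtimes\one$ and $\sigma\mapsto\sigma\boxtimes p$. The isometric embedding $\gamma:Q\to W$ gives a braided functor $\cQ\to\cC$. The two images centralize each other, because $\gamma Q$ is orthogonal to $n$ and $\gamma m_0$. Their product is a braided functor $\cC\to\cC$ sending $x_v$ to $x_{\gamma v}$. It is bijective on simple objects, so it is an equivalence.

For uniqueness, suppose that $\Phi$ fixes every simple object. Its restriction to $\cQ$ is isomorphic to the identity. So is its restriction to $\cI$, since Ising categories have no nontrivial tensor autoequivalences \cite{Tambara}. A braided functor out of $\cI\boxtimes\cQ$ is isomorphic to the product of its restrictions to the factors. So $\Phi\cong\id$.
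\end{proof}

By uniqueness, $\gamma\mapsto\Phi_\gamma$ is a homomorphism to the group $\Aut^\br(\cC)$ of isomorphism classes of braided autoequivalences. It kills the reflection
$$r(v):=v+(n,v)\,n,$$
which commutes with every isometry fixing $n$. Define linear maps $g$ and $h$ by
$$\begin{array}{c|ccccccc}
&e_0&e_1&e_2&m_0&m_1&m_2&f\\\hline
g&e_0&e_1+e_0&e_2+e_1&m_0+m_1+m_2&m_1+m_2&m_2&f\\
h&e_0&e_1&e_2&m_0+e_2&m_1+e_1+f&m_2+e_0&f
\end{array}$$
Both are isometries fixing $n$, and $g^4=h^2=1$. The maps $gh$ and $hg$ agree on every basis vector except $m_0$, where
$$gh(m_0)=m_0+m_1+m_2+e_1+e_2,\qquad hg(m_0)=gh(m_0)+e_0+f.$$
Hence
\begin{equation}\label{eq:commutator}
gh=rhg.
\end{equation}
In particular $\Phi_g$ and $\Phi_h$ commute, and they define a homomorphism $\bZ/4\bZ\times\bZ/2\bZ\to\Aut^\br(\cC)$.

\begin{proposition}\label{prop:action}
There is a braided action of $G:=\bZ/8\bZ\times\bZ/4\bZ$ on $\cC$ whose generators act by $\Phi_g$ and $\Phi_h$, and for which $x_f$ lifts to an object $\tilde f\in\cC^G$ with $\tilde f\otimes\tilde f\cong\one$.
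\end{proposition}

\begin{proof}
Let $\mathbb A$ be the $2$-group of braided autoequivalences of $\cC$ equipped with a monoidal trivialization on $\langle x_f\rangle$. Every braided autoequivalence has two such trivializations. They are exchanged by the monoidal automorphism of $\id_\cC$ coming from any character of $Q$ which is nontrivial on $f$. So $\pi_0\mathbb A=\Aut^\br(\cC)$. The group $\pi_1\mathbb A$ consists of characters of the universal grading group $\bZ/2\bZ\times Q$, so it is killed by $2$.

The obstruction to lifting our homomorphism to $\mathbb A$ lies in $\rH^3(\rB(\bZ/4\bZ\times\bZ/2\bZ);\pi_1\mathbb A)$. We claim that inflation to $G$ annihilates this group. On the standard periodic resolutions, the surjection $\bZ/2k\bZ\epi\bZ/k\bZ$ is covered by the chain map which in degree $i$ is $2^{\lfloor i/2\rfloor}$ times the projection of group rings. On the tensor product of two such resolutions, the chain map in bidegree $(i,j)$ is divisible by $2^{\lfloor i/2\rfloor+\lfloor j/2\rfloor}$. This number is even when $i+j=3$, which proves the claim.

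We therefore obtain a monoidal functor $G\to\mathbb A$. It gives the action, and the trivializations give the equivariant object $\tilde f$.
\end{proof}

The equivariantization $\cC^G$ has Frobenius--Perron dimension $4\cdot32\cdot32=2^{12}$. It is pseudounitary by (F2).

\begin{proposition}\label{prop:counter}
The category $\cC^G$ has no Galois nondegenerate extension.
\end{proposition}

\begin{proof}
Suppose it has one, and take $u\in\cC^G$ from Proposition~\ref{prop:test}. Its underlying object is $x_a$ for some $a\in W$. Every simple object of $\cC$ occurs in some simple object of $\cC^G$, and by (F4) the two have the same value of $\epsilon$. So $(a,v)=(n,v)$ for all $v$, which means that $a\in\{n,n+f\}$. Tensoring $u$ with $\tilde f$ if necessary, we may assume that $u$ lifts $\psi$.

An isomorphism $u\otimes u\cong\one$ makes $R:=\one\oplus u$ into an algebra in $\cC^G$. (Associativity can be checked in $\cC$, where $\langle\psi\rangle\cong\sVec$ has trivial associator.) Thus $R$ is a $G$-equivariant algebra in $\cC$. Consequently $G$ acts on the set $\Sigma$ of isomorphism classes of right $R$-modules in $\cC$ whose underlying object is simple.

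As an algebra in $\cC$, $R$ is isomorphic to $\sigma\otimes\sigma^*$, since $\one\oplus\psi$ has only one algebra structure, up to isomorphism, with nonzero product $\psi\otimes\psi\to\one$. So $x\mapsto x\otimes\sigma^*$ is an equivalence from $\cC$ to the category of right $R$-modules. It follows that $\Sigma$ consists of the pairwise nonisomorphic modules $x_a\otimes\sigma^*$, for $a\in W$. Identify $\Sigma$ with $V\smallsetminus W$ by sending $x_a\otimes\sigma^*$ to $m_0+a$. The module labelled $v$ then has underlying object $x_v$, and tensoring it on the left with $x_a$ gives the module labelled $a+v$.

For $\gamma\in\{g,h\}$, let $\gamma_*$ be the permutation of $\Sigma$ given by the corresponding generator of $G$. Since $\Phi_\gamma$ is monoidal, $\gamma_*(a+v)=\gamma a+\gamma_*(v)$. Looking at underlying objects gives $\gamma_*(m_0)\in\{\gamma m_0,\gamma m_0+n\}$. So $\gamma_*$ is the restriction to $V\smallsetminus W$ of either $\gamma$ or $r\gamma$. Since $r$ commutes with $g$ and $h$, equation \eqref{eq:commutator} gives $g_*h_*=rh_*g_*$ in every case. But $r$ moves every point of $V\smallsetminus W$. So $g_*$ and $h_*$ do not commute, although $G$ is abelian. This is a contradiction.
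\end{proof}

This finishes the proof of the Main Theorem. We end by using Section~\ref{sec:super} to show that its two versions differ.

\begin{proposition}
There is a premodular category which has a Galois nondegenerate extension but no Galois-modular extension.
\end{proposition}

\begin{proof}
Let $\cB=\cC^G$, and choose $\cB\mono\cM$ as in Proposition~\ref{prop:cover}, with centralizer $\cD$. By Propositions~\ref{prop:dimensions} and~\ref{prop:counter}, the neutral component $\cD_0\subset\cD$ of $\epsilon$ is integral of index $2$. So $\cM$ is a Galois nondegenerate extension of $\cB_1:=\cD_0'$, which contains $\cB$ with index $2$. As in the proof of Proposition~\ref{prop:U}, each simple object of $\cB_1$ has monodromy $1$ or $\epsilon$ with $\cD$. This is a $\bZ/2\bZ$-grading of $\cB_1$ with neutral component $\cB$. Use it to twist the positive spherical structure of $\cB_1$, so that the simple objects outside $\cB$ have negative dimension.

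Suppose that $\cB_1$ has a Galois-modular extension, and let $\cD_1\subset\cD_2$ be the centralizers of $\cB_1$ and $\cB$ in it. Then $\cD_1$ is integral of index $2$ in $\cD_2$, so $\cD_2$ is weakly integral. Since $\mu(\cB)\neq0$, the grading $\epsilon$ is nontrivial on $\cD_2$. Every simple object of $\cU(\cD_2)$ therefore centralizes $\cD_1$ but not $\cD_2$. It lies in $\cB_1$ but not in $\cB$, and so has negative dimension. This contradicts Proposition~\ref{prop:U}.
\end{proof}

\end{document}
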